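# Heine's count for arbitrary higher Lamé operators: resonance, discriminant and Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro showed that a non-degenerate higher Lamé operator of Fuchs index $r$ has $\binom{n+r}{r}$ Van Vleck polynomials in degree $n$, under an algebraic independence or a nonresonance hypothesis. We remove these hypotheses. For every operator the number is at most $\binom{n+r}{r}-\binom{m+r}{r}$, where $m$ is the largest lower degree resonant with $n$. The bound is attained for every resonance pattern. An explicit determinant gives a necessary and sufficient condition for Heine's count. We prove that the generic Galois group is the full symmetric group, and we extend a recent limit theorem of Shapiro from $r=1$ to all $r$.

## 1. Introduction

Fix $r\ge1$. Write $\partial=d/dz$ and $\theta=z\partial$, and let $\mathrm{Pol}_n$ be the space of complex polynomials of degree at most $n$. An *operator* will mean
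$$T=\sum_{i=1}^kQ_i(z)\partial^i,\qquad \deg Q_i\le i+r .$$
It is *non-degenerate* if $\deg Q_k=k+r$. Define the polynomial $L$ by $Tz^p=L(p)z^{p+r}+(\text{lower terms})$.

Let $\mathcal V_n(T)$ be the set of *Van Vleck polynomials* $V\in\mathrm{Pol}_r$ for which
$$TS+VS=0 \tag{1}$$
has a polynomial solution of degree exactly $n$. Let $\mathcal V_n^1(T)$ be the subset for which that solution is unique up to a scalar. Put
$$N_n=\binom{n+r}{r},\qquad m=\max\{\,j:\ 0\le j<n,\ L(j)=L(n)\,\}.$$
If there is no such $j$, we call $n$ *nonresonant* and put $m=-1$ and $N_{-1}=0$.

### Previously known results

Extending Heine's theorem for $k=2$ [He], Shapiro [S1, Theorem 4 and Proposition 1] proved the following for non-degenerate $T$.

* If all coefficients of the $Q_i$ are algebraically independent, then $|\mathcal V_n|=|\mathcal V_n^1|=N_n$.
* If $n$ is nonresonant, then $\mathcal V_n$ has $N_n$ elements counted with multiplicity.

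He asked for the explicit discriminant, and for an explanation of how the count can drop [S1, Problems 2 and 3]. The corresponding discriminant for rectangular matrices was computed in size $2\times3$ in [BSS], and the general case was left open there.

Sharper information is known for special classes. Brändén [Br] obtained $N_n$ distinct solutions for a class of hyperbolicity preservers. Scherbak and Varchenko [SV] treated second-order Fuchsian equations with integer exponents and generic singular points, using $\mathfrak{sl}_2$ multiplicities. Masoero and Shapiro [MS] recently proved the bound $N_n$, with generic equality, for the degenerate and nonresonant operators $\partial^2-2Q\partial$. For related Schubert and Bethe ansatz problems, certain Galois groups are known to contain the alternating group [BMS, LR]. For $r=1$, Shapiro [S2] recently found the limiting moments of the zeros of Van Vleck polynomials.

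### New results

Let $E_n$ be the space of symmetric polynomials in $x_0,\dots,x_{r-1}$ of degree at most $n$ in each variable. It has dimension $N_n$. Put $U=L(n)z^r-T$, and let $U_i$ denote $U$ acting in the variable $x_i$. We show in §2 that the Vandermonde system
$$\sum_{j=0}^{r-1}x_i^{\,j}\,H_jF=U_iF\qquad(0\le i\le r-1,\ F\in E_n) \tag{2}$$
defines commuting endomorphisms $H_0,\dots,H_{r-1}$ of $E_n$. Using multi-indices $\alpha,\beta\in\mathbb Z_{\ge0}^r$, set
$$\mathcal H_n(T)=\big(\operatorname{tr}H^{\alpha+\beta}\big)_{|\alpha|,|\beta|\le n},\qquad \Delta_n(T)=\det\mathcal H_n(T),\qquad \operatorname{rank}\mathcal H_{-1}=0 .$$
Then $\Delta_n$ is a homogeneous integer polynomial in the coefficients of $T$, of degree $D_n=2r\binom{n+r}{r+1}$.

**Theorem A (all operators).** *For every $T$ and every $n\ge0$ the following hold.*

1. *$|\mathcal V_n|\le N_n-N_m$. More precisely, if $d_V$ is the dimension of the space of solutions of (1) in $\mathrm{Pol}_n$, then*
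$$\sum_{V\in\mathcal V_n}\binom{d_V+r-2}{r-1}\le N_n-N_m .$$
2. *$|\mathcal V_n^1|=\operatorname{rank}\mathcal H_n-\operatorname{rank}\mathcal H_m$.*
3. *If $\Delta_n(T)\ne0$, then $|\mathcal V_n|=|\mathcal V_n^1|=N_n-N_m$.*
4. *Heine's count $|\mathcal V_n|=N_n$ holds if and only if*
$$\Delta_n(T)\prod_{j=0}^{n-1}\big(L(n)-L(j)\big)\ne0 .$$

The next theorem shows that the bound is sharp for every $L$ and every $Q_2,\dots,Q_k$.

**Theorem B (one parameter suffices).** *Let $T$ be any operator, and let $P$ be a polynomial of degree $r$ or $r+1$ with simple zeros. Put $T_t=T+tP\partial$.*

1. *If $\deg P=r$, then $L$ does not depend on $t$, and $|\mathcal V_n^1(T_t)|=N_n-N_m$ for all but at most $D_n$ values of $t$.*
2. *If $\deg P=r+1$, then $|\mathcal V^1_n(T_t)|=N_n$ for all but at most $D_n+n$ values of $t$.*

*If $t$ is transcendental over the field generated by the coefficients of $T$ and $P$, these equalities hold for all $n$ at once.*

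For example, if $T$ has algebraic coefficients, then $T+\pi(z^{r+1}-1)\partial$ satisfies Heine's count in every degree.

**Theorem C (monodromy).** *Fix any $T$ and any $n_0$. Consider the family*
$$T+A\partial^2+B\partial,\qquad A\in\mathrm{Pol}_{r+1},\quad B\in\mathrm{Pol}_r ,$$
*on which $L$ is constant. Over the set $\{\Delta_0\cdots\Delta_{n_0}\neq0\}$, the joint monodromy group of the coverings $\mathcal V_0,\dots,\mathcal V_{n_0}$ is the full product $\prod_{n\le n_0}\operatorname{Sym}(\mathcal V_n)$.*

*In particular, suppose that $k\ge2$ and that the coefficients of all $Q_i\in\mathrm{Pol}_{i+r}$ are algebraically independent. Then the Galois group of the $N_n$ Van Vleck polynomials, over the field generated by those coefficients, is the symmetric group of degree $N_n$.*

The hypothesis $k\ge2$ is needed, since for $k=1$ all solutions are rational in the zeros of $Q_1$.

In the last theorem, the multiplicity $\operatorname{mult}V$ is the dimension of the corresponding generalized joint eigenspace of the $H_j$ (see §3). For $r=1$ this is the multiplicity used in [S2].

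**Theorem D (limiting moments).** *Let $Q_k$ be monic of degree $k+r$. Let $V_{t,x}$ be the monic polynomial of degree $r$ with*
$$V_{t,x}(x_i)=t_i^k\,x_i^{-k}Q_k(x_i)\qquad(0\le i\le r-1).$$
*For every polynomial function $f$ on the space of monic polynomials of degree $r$,*
$$\lim_{n\to\infty}\frac1{N_n}\sum_{V\in\mathcal V_n}\operatorname{mult}(V)\,f\!\left(-\frac{V}{L(n)}\right)=r!\int_{0\le t_0\le\dots\le t_{r-1}\le1}\operatorname{CT}f(V_{t,x})\,dt .$$
*Here $\operatorname{CT}$ is the constant term of the Laurent expansion in $0<|x_0|<\dots<|x_{r-1}|$. In particular, the limit depends only on $Q_k$.*

The case $r=1$ is [S2, Theorem 2].

**Sources of the methods.** The $H_j$ are operator determinants in the sense of Atkinson [A], written as in Sklyanin's separation of variables [Sk]. Symmetric tensors are used for rectangular eigenvalue problems in [HKP], and the commutativity argument below is of the type in [ER]. Counting points by the rank of a trace form goes back to Hermite. The degeneration in §4 is in the spirit of the limits of Gaudin models in [R]. We prove everything we need about these constructions.

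## 2. The commuting matrices

In this section $U:\mathrm{Pol}_n\to\mathrm{Pol}_{n+r-1}$ is an arbitrary linear map. Identify $w\in\mathbb C^r$ with $w(z)=\sum_{j<r}w_jz^j$, and put
$$\mathcal S_w=\{S\in\mathrm{Pol}_n:\ US=wS\},\qquad \Sigma_n=\{w:\ \mathcal S_w\ne0\}.$$
We identify $E_n$ with $\operatorname{Sym}^r\mathrm{Pol}_n$. It has the basis of monomial symmetric polynomials $M_\mu$, indexed by
$$I_n=\{\mu\in\mathbb Z^r:\ 0\le\mu_0\le\dots\le\mu_{r-1}\le n\}.$$

**Lemma 1.** *System (2) defines commuting endomorphisms $H_j$ of $E_n$. Their matrix entries in the basis $M_\mu$ are integer linear forms in the entries of $U$. The joint eigenspace with eigenvalue $w$ is $\operatorname{Sym}^r\mathcal S_w$.*

*Proof.* Let $X=(x_i^{\,j})$. By Cramer's rule, $H_jF=\det X^{(j)}/\det X$, where $X^{(j)}$ is $X$ with column $j$ replaced by $(U_iF)_i$.

Since $F$ is symmetric, the numerator is an antisymmetric polynomial. It has degree at most $n+r-1$ in each variable, while $\det X$ has degree $r-1$ in each variable. Hence $H_jF\in E_n$. Division by $\det X$ preserves integrality, which gives the statement about entries.

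For $i\ne l$, the operator $U_i$ commutes with $U_l$ and with multiplication by $x_l$. Applying (2) twice gives
$$U_iU_lF=\sum_{a,b}x_i^ax_l^b\,H_aH_bF .$$
Therefore $\sum_{a,b}x_i^ax_l^b\,[H_a,H_b]F=0$ for $i\neq l$. The same holds for $i=l$ by skew-symmetry. Since $X$ is invertible over $\mathbb C(x)$, all the commutators vanish.

Finally, by (2), $H_jF=w_jF$ for all $j$ if and only if $(U_i-w(x_i))F=0$ for all $i$. This says that $F\in\mathcal S_w^{\otimes r}$. ∎

**Lemma 2.** *The $N_n\times N_n$ matrix $\mathcal H_n$ has rank $|\Sigma_n|$.*

*Proof.* The maximal minors of $U-w:\mathrm{Pol}_n\to\mathrm{Pol}_{n+r-1}$ are polynomials in $w$ that vanish on $\Sigma_n$. Up to sign, their homogeneous parts of degree $n+1$ are the maximal minors of the multiplication matrix $(w_{a-b})$, where $0\le a\le n+r-1$ and $0\le b\le n$.

These parts span all forms of degree $n+1$ (compare [BSS, Lemma 2]). To see this, take $0\le j_0\le\dots\le j_n\le r-1$ and choose the rows $a_b=j_b+b$. The diagonal term of this minor is $w_{j_0}\cdots w_{j_n}$. By the rearrangement inequality, every other term has a strictly larger sum of squared indices. So the minors are unitriangular with respect to the monomials.

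By induction on the degree, every polynomial in $w$ agrees on $\Sigma_n$ with a polynomial of degree at most $n$. The set $\Sigma_n$ is finite by Lemma 1. Hence the evaluation matrix $Y=(w^\alpha)_{w\in\Sigma_n,\,|\alpha|\le n}$ has full row rank.

Simultaneous triangularization of the $H_j$ gives $\mathcal H_n=Y^{\mathsf T}\Lambda Y$, where $\Lambda$ is the diagonal matrix of the positive multiplicities. As $Y$ is surjective and $Y^{\mathsf T}$ is injective, the rank is $|\Sigma_n|$. ∎

Thus $\Delta_n\ne0$ exactly when $|\Sigma_n|=N_n$. The determinant $\Delta_n$ is homogeneous in $U$ of degree
$$2\sum_{|\alpha|\le n}|\alpha|=2\sum_{d=0}^n d\binom{d+r-1}{r-1}=D_n .$$
Since $U$ is arbitrary, $\Delta_n=0$ is also an equation, in every matrix size, for the multiple-eigenvalue locus of [BSS] with respect to their standard diagonal subspace. For $2\times3$ matrices ($n=1$, $r=2$) its degree is $4$, as found there.

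## 3. Proofs of Theorems A and B

Now take $U=L(n)z^r-T$. It depends linearly on $T$ and maps $\mathrm{Pol}_n$ into $\mathrm{Pol}_{n+r-1}$.

If (1) has a solution of degree $d$, then the coefficient of $z^r$ in $V$ is $-L(d)$. Hence the substitution $V=w-L(n)z^r$ identifies $\mathcal V_n$ with the set of $w$ for which $\mathcal S_w$ contains a polynomial of degree $n$. For the same reason,
$$\mathcal S_w\cap\mathrm{Pol}_{n-1}=\mathcal S_w\cap\mathrm{Pol}_m , \tag{3}$$
where $\mathrm{Pol}_{-1}=0$.

If $m\ge0$, then $L(m)=L(n)$, so the same $U$ serves for degree $m$. Thus $E_m\subset E_n$ is invariant under the $H_j$, and the restrictions are the matrices for degree $m$. Put $E_{-1}=0$ and $\Sigma_{-1}=\emptyset$.

**Proof of Theorem A.**

(1) Let $w$ correspond to $V\in\mathcal V_n$. By (3), $\mathcal S_w\cap\mathrm{Pol}_m$ has dimension $d_V-1$. Also
$$\operatorname{Sym}^r\mathcal S_w\cap E_m=\operatorname{Sym}^r(\mathcal S_w\cap\mathrm{Pol}_m).$$
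So the image of $\operatorname{Sym}^r\mathcal S_w$ in $E_n/E_m$ has dimension
$$\binom{d_V+r-1}{r}-\binom{d_V+r-2}{r}=\binom{d_V+r-2}{r-1}\ge1 .$$
For different $w$ these images lie in different joint eigenspaces, so their sum is direct. The quotient has dimension $N_n-N_m$.

(2) We have $V\in\mathcal V_n^1$ exactly when $\mathcal S_w\neq0$ and $\mathcal S_w\cap\mathrm{Pol}_{n-1}=0$. By (3), this means $w\in\Sigma_n\setminus\Sigma_m$. Now apply Lemma 2 in degrees $n$ and $m$.

(3) If $\Delta_n\ne0$, the joint spectrum on $E_n$ is simple. It is then simple on the invariant subspace $E_m$, so $|\Sigma_n\setminus\Sigma_m|=N_n-N_m$. Now use (1) and (2).

(4) Sufficiency follows from (3). Conversely, suppose $|\mathcal V_n|=N_n$. Then $m=-1$ by (1), and $\Delta_n\ne0$ by Lemma 2. ∎

**Proof of Theorem B.** Let $a_i$ be the zeros of $P$. For the operator $P\partial$, equation (1) has the solutions
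$$S=\prod_i(z-a_i)^{n_i},\qquad V=-P(z)\sum_i\frac{n_i}{z-a_i}.$$
Different exponent vectors give different $V$, because $V(a_i)=-n_iP'(a_i)$.

If $\deg P=r+1$, take the $N_n$ vectors with $\sum n_i=n$. If $\deg P=r$, then $L\equiv0$ for $P\partial$, and we take the $N_n$ vectors with $\sum n_i\le n$. In both cases $|\Sigma_n|=N_n$, so $\Delta_n(P\partial)\ne0$.

By homogeneity, $\Delta_n(T+tP\partial)$ has degree exactly $D_n$ in $t$. If $\deg P=r+1$, each difference $L(n)-L(j)$ with $j<n$ has degree one in $t$. All these polynomials have coefficients in the field generated by the coefficients of $T$ and $P$. Theorem A(3) now gives every assertion. ∎

## 4. Proof of Theorem C

By Theorem B(1), no $\Delta_n$ vanishes identically on the family. On $\{\Delta_n\neq0\}$ the joint spectrum is simple, so $\mathcal V_n$ is an unbranched covering of degree $N_n-N_m$. Removing a further hypersurface from the base does not change its monodromy group.

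We first fix $n\ge1$ and show that this group, denoted $G$, is $\operatorname{Sym}(\mathcal V_n)$.

### Step 1. A subfamily

Write $T=z^rL(\theta)+\sum_{l<r}z^lf_l(\theta)$, a finite sum with polynomials $f_l$. For $\tau>0$, put $(\sigma S)(z)=S(z/\tau)$.

The transformation $T\mapsto\tau^{r^2+r}\sigma T\sigma^{-1}$ maps the linear space $\{A\partial^2+B\partial\}$ onto itself. It preserves degrees of solutions, and it changes Van Vleck polynomials by an invertible linear map. So for fixed $\tau$ it does not affect monodromy.

That linear space contains $z^{-1}\theta$, and also $z^l\theta$ and $z^l\theta^2$ for $0\le l\le r-1$. Fix $j\in\{0,\dots,r-1\}$. For $b\in\mathbb C$ put
$$\ell_{-1}(u)=u,\qquad \ell_j(u)=u^2+bu,\qquad \ell_r(u)=L(n)-L(u),$$
and put $\ell_l(u)=u^2$ for the other $l\in\{0,\dots,r-1\}$. We can choose $A$ and $B$, depending on $\tau,j,b$ but not on $n$, so that the transformed operator has
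$$U=\sum_{l=-1}^r\tau^{l^2}z^l\ell_l(\theta)-\sum_{l<r}\tau^{r^2+r-l}z^lf_l(\theta). \tag{4}$$
At $b=0$ this does not depend on $j$. This will be our base point. We shall use finitely many loops in $b$, all with the same sufficiently small $\tau$.

### Step 2. Expansion in $\tau$

Put $H_l=\tau^{l^2}K_l$ and $x_i=\tau^{-2i}y_i$, and let $\theta_i=y_i\,\partial/\partial y_i$. Use the basis
$$e_\mu=\tau^{2\sum_i i\mu_i}M_\mu(x)\qquad(\mu\in I_n).$$
By the rearrangement inequality, $e_\mu=y^\mu+O(\tau^2)$. The $e_\mu$-coordinate of an element of $E_n$ is its coefficient of $y^\mu$.

Multiply the $i$-th equation of (2) by $\tau^{i^2}y_i^{-i}$. This gives
$$\sum_{l=0}^{r-1}\tau^{(l-i)^2}y_i^{\,l-i}K_le_\mu=\sum_{l=-1}^{r}\tau^{(l-i)^2}y_i^{\,l-i}\ell_l(\theta_i)e_\mu+O(\tau^2).$$
The error term comes from the last sum in (4). Its terms acquire the $\tau$-exponents
$$r^2+i^2-2il+(r-l)\ge(r-i)^2+1\ge2 .$$

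The matrix $(\tau^{(l-i)^2}y_i^{\,l-i})$ is the identity modulo $\tau$, so it is invertible over $\mathbb C[y^{\pm1}][[\tau]]$. Let $\varepsilon_i$ be the unit vectors of $\mathbb Z^r$, and set $\mu_{-1}=0$ and $\mu_r=n$. Solving to first order, and using $\ell_{-1}(0)=\ell_r(n)=0$, we obtain
$$\begin{aligned}K_ie_\mu=\ell_i(\mu_i)\,e_\mu&+\tau\big(\ell_{i+1}(\mu_i)-\ell_{i+1}(\mu_{i+1})\big)e_{\mu+\varepsilon_i}\\&+\tau\big(\ell_{i-1}(\mu_i)-\ell_{i-1}(\mu_{i-1})\big)e_{\mu-\varepsilon_i}+O(\tau^2).\end{aligned} \tag{5}$$
When $\mu\pm\varepsilon_i\notin I_n$, the corresponding coefficient vanishes.

The entries of the $K_i$ lie in $\mathbb C[b,\tau^{\pm1}]$, and by (5) they lie in $\mathbb C[b,\tau]$. At $\tau=0$ the $K_i$ are diagonal, with joint eigenvalues $(\ell_i(\mu_i))_i$. These are distinct if $b=0$ or $b\notin\mathbb R$.

For small $\tau$, the joint eigenvalues at the base point are therefore labelled by $I_n$. The invariant subspace $E_m$ is spanned by the $e_\mu$ with $\mu_{r-1}\le m$. Hence $\mathcal V_n$ is labelled by
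$$I^+=\{\mu\in I_n:\ \mu_{r-1}>m\}.$$

### Step 3. Local monodromy

An *edge of type $(j,p)$*, where $0\le p<n$, is a pair $\{\mu,\mu+\varepsilon_j\}\subset I_n$ with $\mu_j=p$. Its *weight* is
$$\gamma=\big(\ell_{j+1}(p)-\ell_{j+1}(\mu_{j+1})\big)\big(\ell_{j-1}(p+1)-\ell_{j-1}(\mu_{j-1})\big).$$
The weight does not depend on $b$. Call the type *admissible* if $j<r-1$ or $p>m$. Since $\mu_{j-1}\le p<\mu_{j+1}$, edges of admissible type have nonzero weight.

**Claim.** *Let $(j,p)$ be admissible, and let $\gamma_0$ be the weight of an edge of this type. For small $\tau$, some loop in $b$ acts on $I_n$ as the product of the transpositions along all edges of type $(j,p)$ and weight $\gamma_0$.*

*Proof.* Put $s=b+2p+1$. At $(s,\tau)=(0,0)$, each joint eigenspace has one of two forms. Either it is spanned by a single $e_\mu$, or it is spanned by a pair $e_\mu,e_{\mu'}$, where $\mu$ and $\mu'$ differ only in position $j$ and $\mu_j+\mu_j'=2p+1$.

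Choose a linear combination of the $K_i$ that separates these eigenspaces. Its Riesz projections $\Pi(s,\tau)$ are holomorphic for $|s|,|\tau|\le\delta$, for some $0<\delta\le\frac12$, and they commute with every $K_i$. For small $\delta$, joint eigenvalues belonging to different blocks remain distinct there.

The $K_i$ are diagonal at $\tau=0$, so $\Pi(s,0)=\Pi_0$ is a constant coordinate projection. Differentiating $\Pi^2=\Pi$ in $\tau$ gives $\Pi_0\Pi\Pi_0=\Pi_0+O(\tau^2)$.

On a two-dimensional block, the matrix of $K_j$ in the basis $\Pi e_\mu,\Pi e_{\mu'}$ is $(\Pi_0\Pi\Pi_0)^{-1}\Pi_0K_j\Pi\Pi_0$, with the inverse taken on the image of $\Pi_0$. Since $\Pi_0$ commutes with $K_j|_{\tau=0}$, this matrix equals $\Pi_0K_j\Pi_0+O(\tau^2)$.

Let $d=\mu_j'-\mu_j>0$. By (5), the characteristic polynomial of this matrix has discriminant
$$d^2s^2+4\gamma\tau^2+O\big(|s|\tau^2+\tau^3\big). \tag{6}$$
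Here $\gamma$ is the weight of the edge if $d=1$, and $\gamma=0$ if $d>1$. A loop on which (6) does not vanish exchanges the two sheets exactly when (6) has odd winding number along it.

Fix a large constant $C$, independent of $\tau$. We build the loop in four parts.

1. Go along the segment from $b=0$ to the point $s=\mathrm i\delta$. At $\tau=0$ the joint spectrum is simple on this segment, so the labels persist for small $\tau$.
2. Go vertically to $s=\mathrm iC\tau$. On this segment (6) equals $d^2s^2(1+\eta)$ with $|\eta|<\frac12$, so no sheets meet.
3. Put $s=\tau\beta$, and let $\beta$ run along a fixed loop in $|\beta|\le C$ based at $\mathrm iC$. Choose this loop to avoid the zeros of all the polynomials $d^2\beta^2+4\gamma$. Choose it also to have winding number $1$ around one zero of $\beta^2+4\gamma_0$, and winding number $0$ around all the other zeros.
4. Return along the first two parts.

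On the third part, (6) divided by $\tau^2$ converges uniformly to $d^2\beta^2+4\gamma$ as $\tau\to0$. Since $\gamma_0\neq0$, the winding number is therefore $1$ for the blocks with $\gamma=\gamma_0$ and $0$ for all the others. ∎

### Step 4. The group generated

Let $(j,p)$ be admissible. Multiply the permutations given by the Claim over all weights. This shows that $G$ contains $g_{j,p}$, the product of the transpositions along all edges of type $(j,p)$ in $I^+$.

The functions $u$ and $u^2$ are strictly increasing for $u\ge0$. So $|\gamma|$ is largest exactly when $\mu_{j-1}=0$ and $\mu_{j+1}=n$. (For $j=0$ the first condition holds by convention, and for $j=r-1$ the second does.) These conditions single out one edge, the *extremal edge*, with
$$\mu=(0,\dots,0,p,n,\dots,n).$$
It lies in $I^+$. By the Claim, $G$ contains the single transposition along it.

Now let $\{\mu,\mu+\varepsilon_j\}$ be any edge in $I^+$. Its type is admissible. We move it as follows.

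* If $\mu_i<n$ for some $i>j$, take the largest such $i$. Then $(i,\mu_i)$ is admissible, and $g_{i,\mu_i}$ translates both ends of the edge by $\varepsilon_i$.
* If $\mu_i>0$ for some $i<j$, take the smallest such $i$. Then $(i,\mu_i-1)$ is admissible, and $g_{i,\mu_i-1}$ translates both ends by $-\varepsilon_i$.

After finitely many moves the edge becomes extremal. By conjugation, $G$ contains the transposition along every edge in $I^+$.

These edges form a connected graph, because each vertex is joined to $(n,\dots,n)$ by raising coordinates from the right. Hence $G=\operatorname{Sym}(I^+)$.

### Step 5. Independence of different degrees

We argue by induction on $n=n_0$. There is nothing to prove if $|\mathcal V_n|=1$. Otherwise $(0,n-1)$ is admissible, and we take the loop giving its extremal transposition.

This loop lies in the union of the initial segment and the disc $|b+2n-1|\le\frac12$. On that compact set, $\ell_0$ is injective on $\{0,\dots,n-1\}$. So in every degree below $n$, the joint spectrum at $\tau=0$ is simple there, with single-valued labels. For small $\tau$, the loop therefore acts trivially in all lower degrees.

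Consider the subgroup of the joint monodromy group that acts trivially in lower degrees. By Step 4, it is a normal subgroup of $\operatorname{Sym}(\mathcal V_n)$. It contains a transposition, so it is all of $\operatorname{Sym}(\mathcal V_n)$. This completes the induction.

Finally, for $k\ge2$ the space of all operators of order at most $k$ contains nonresonant families of the above kind. Its monodromy group is thus the symmetric group of degree $N_n$. The monodromy group equals the Galois group over the complex function field of the base [Ha]. That group embeds in the Galois group over the rational function field with coefficients in $\mathbb Q$. This proves the last assertion of Theorem C. ∎

## 5. Proof of Theorem D

Here $L(n)=n^k+O(n^{k-1})$, so $|L(n)|$ eventually increases strictly to infinity. Hence all large $n$ are nonresonant, and $\mathcal V_n$ is identified with $\Sigma_n$. Since $-V/L(n)=z^r-w/L(n)$, it suffices to find the limit of $\operatorname{tr}H^\alpha/(N_nL(n)^{|\alpha|})$ for each $\alpha$.

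Let $\Gamma\subset\mathbb Z^r$ be the monoid generated by the vectors $\varepsilon_i-\varepsilon_{i+1}$. It consists of the integer vectors with total sum $0$ and nonnegative initial partial sums. Consider formal operators
$$\sum_\kappa x^\kappa h_\kappa(\theta_0,\dots,\theta_{r-1},n),\qquad \theta_i=x_i\,\partial/\partial x_i,$$
where $\kappa$ ranges over a finite union of translates of $\Gamma$.

Say that such an operator has *order at most $q$* if every $h_\kappa$ is a polynomial of total degree at most $q$ in $(\theta,n)$. Its *symbol* is $\sum_\kappa x^\kappa h_\kappa^{[q]}(t,1)$, where $h^{[q]}$ denotes the homogeneous part of degree $q$. In a composition of two such operators, each coefficient is a finite sum. Orders add and symbols multiply.

The operator $U_i$ has order at most $k$, with symbol $x_i^r-t_i^kx_i^{-k}Q_k(x_i)$. Expand $X^{-1}$ in the region $|x_0|<\dots<|x_{r-1}|$ and use (2). This shows that $H_j$ is given by a formal operator of order at most $k$. Its symbol $w_j(t,x)$ is the coefficient of $z^j$ in $z^r-V_{t,x}(z)$.

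Therefore $H^\alpha=\sum_\kappa x^\kappa h_\kappa(\theta,n)$ has order at most $q=k|\alpha|$, with symbol $w(t,x)^\alpha$. Its diagonal entry at $M_\mu$ is
$$\sum_\nu h_{\mu-\nu}(\nu,n),$$
where $\nu$ runs over the distinct permutations of $\mu$.

Since $\mu$ is nondecreasing, $\mu-\nu\in-\Gamma$. A translate of $\Gamma$ meets $-\Gamma$ in a finite set. So only finitely many values of $\mu-\nu$ contribute, and they lie in a set independent of $n$.

It follows that every diagonal entry is $O(n^q)$. Moreover, the entry equals $h_0(\mu,n)$ whenever all gaps $\mu_{i+1}-\mu_i$ exceed a fixed constant. This excludes only $O(n^{r-1})$ indices. By Riemann sums,
$$\operatorname{tr}H^\alpha=\sum_{\mu\in I_n}h_0(\mu,n)+O(n^{q+r-1})=n^{q+r}\int_{0\le t_0\le\dots\le t_{r-1}\le1}\operatorname{CT}\,w(t,x)^\alpha\,dt+O(n^{q+r-1}).$$
Dividing by $N_nL(n)^{|\alpha|}\sim n^{q+r}/r!$ proves the theorem. ∎

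## References

[A] F. V. Atkinson, *Multiparameter Eigenvalue Problems*, Academic Press, 1972.

[BMS] C. Brooks, A. Martín del Campo, F. Sottile, Galois groups of Schubert problems of lines are at least alternating, *Trans. Amer. Math. Soc.* 367 (2015).

[Br] P. Brändén, A generalization of the Heine–Stieltjes theorem, arXiv:0907.0648.

[BSS] J. Borcea, B. Shapiro, M. Shapiro, On eigenvalues of rectangular matrices, arXiv:0711.3609.

[ER] B. Enriquez, V. Rubtsov, Commuting families in skew fields and quantization of Beauville's fibration, *Duke Math. J.* 119 (2003).

[Ha] J. Harris, Galois groups of enumerative problems, *Duke Math. J.* 46 (1979).

[He] E. Heine, *Handbuch der Kugelfunctionen*, Vol. 1, Reimer, Berlin, 1878.

[HKP] M. E. Hochstenbach, T. Košir, B. Plestenjak, Numerical methods for rectangular multiparameter eigenvalue problems, with applications to finding optimal ARMA and LTI models, arXiv:2212.01867.

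[LR] S. Liao, L. Rybnikov, Maximal transitivity of the cactus group on standard Young tableaux, arXiv:2506.16561.

[MS] D. Masoero, B. Shapiro, A generalized Stieltjes system with polynomial source, arXiv:2606.15916.

[R] L. Rybnikov, Cactus group and monodromy of Bethe vectors, arXiv:1409.0131.

[S1] B. Shapiro, Algebro-geometric aspects of Heine–Stieltjes theory, *J. London Math. Soc.* 83 (2011), 36–56. Numbering as in arXiv:0812.4193.

[S2] B. Shapiro, Van Vleck spectra of high-order Heun operators: finite-band universality and exterior asymptotics, arXiv:2607.02700.

[Sk] E. K. Sklyanin, Separation of variables in the Gaudin model, *J. Soviet Math.* 47 (1989).

[SV] I. Scherbak, A. Varchenko, Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions, arXiv:math/0112269.
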